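# A short elementary proof of Cai's lower bound for the norm of a difference of singular moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x$ and $\alpha$ be singular moduli. Cai proved that $\log|N(x-\alpha)|$ exceeds an explicit multiple of $|\Delta_x|^{1/2}$ once the discriminant $\Delta_x$ is large in terms of $\alpha$. We prove a stronger statement from three short lemmas, using Harnack's inequality, a Chebyshev-type bound for primes, and the fact that a line meets a circle at most twice. For $\alpha=0$ the bound holds for every $x\ne0$, so it also reproves that no singular modulus is a unit.

## 1. Introduction

Let $x,\alpha$ be singular moduli with discriminants $\Delta,\Delta_\alpha$, not necessarily fundamental. Put
$$D=|\Delta|,\qquad E=|\Delta_\alpha|,\qquad K=\mathbb Q(x,\alpha),\qquad \mathcal N=|N_{K/\mathbb Q}(x-\alpha)|.$$

### Previous results

Habegger [6] proved, ineffectively, that only finitely many singular moduli are units. Bilu, Habegger and Kühne [2] proved that there are none, treating the range $D<10^{15}$ with computer assistance. Li [8] proved that no difference of singular moduli is a unit, using the formulas of Gross–Zagier [5] and Gross–Kohnen–Zagier and their generalizations. Cai obtained the following explicit growth of the norm. Here $\mathcal C$ is the class number and $\mathrm h$ is the absolute logarithmic height.

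**Theorem** (Cai [3, Theorem 1.1]).

1. If $\alpha\ne0,1728$ and $D\ge\max\{e^{3.12}(\mathcal C(\Delta_\alpha)E^4e^{\mathrm h(\alpha)})^3,\ 10^{15}\mathcal C(\Delta_\alpha)^6\}$, then $\log\mathcal N>\sqrt D/2$.
2. If $\alpha=1728$ and $D\ge10^{15}$, then $\log\mathcal N>2\sqrt D/5$.
3. If $\alpha=0$ and $D\ge10^{15}$, then $\log\mathcal N>\sqrt D/20$.

Cai's proof, the only one I know, follows [2] and treats the three cases separately. It rests on:

- a lower bound for $\mathrm h(x)$ derived from the work of Colmez and Nakkajima–Taguchi on Faltings heights;
- the separation estimates of Bilu, Faye and Zhu [1];
- a count of CM points that needs explicit bounds of Robin and others for $\omega(n)$, $\sigma_0(n)$ and $\sigma_1(n)$;
- an upper bound for class numbers.

### What is new

We use none of these ingredients, and one argument covers all three cases.

**Theorem 1.** *Let $x\ne\alpha$ be singular moduli. Suppose that $\alpha\in\{0,1728\}$ or that $D\ge E^8$. Then*
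$$\log\mathcal N>\tfrac12\,[K:\mathbb Q(x)]\,\sqrt D .$$

This contains Cai's theorem, because the hypothesis of part 1 implies $D\ge E^{12}$. In parts 2 and 3 the constant improves to $1/2$ and the threshold $10^{15}$ disappears. In particular, $\alpha=0$ gives the main theorem of [2] with no search over discriminants.

As in [2, 3], the norm is large because some conjugates $j(w)$ of $x$ lie high in the cusp. The difficulty is that other conjugates may be very close to a conjugate of $\alpha$. The new step is to compensate each such loss directly:

- A conjugate $j(w)$ contributes about $2\pi\operatorname{Im}w$, less a logarithmic loss for each point $z$ of its orbit near a CM point of discriminant $\Delta_\alpha$ (Lemma 1).
- If $z$ has leading coefficient $a$ and $p^k\,\|\,a$, then $p^kz$ has the same discriminant and lies higher in the cusp. These higher points can absorb a loss of $\frac12\log a=\frac12\sum\log p^k$ at every such $z$ (Lemma 2).
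- The total loss in excess of $\frac12\log a$ is small (Lemma 3).

The individual devices are classical. Lemma 1 is the usual minimum modulus argument with Blaschke factors. Lemma 2 uses Chebyshev's interchange of summation, as in mean value bounds for multiplicative functions [7, Chapter 0]. The integer $m$ in Lemma 3 is the joint invariant of two quadratic forms, familiar from [5].

### Notation and quoted facts

Write $y^+=\max(y,0)$ and $\log^+y=(\log y)^+$. Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$. Let $\mathcal F$ be the standard fundamental domain in the upper half-plane $\mathbb H$, with one point from each orbit. On $\mathcal F$ we have $\operatorname{Im}z\ge\sqrt3/2$. We shall use that
$$\sqrt3/2-1/13>0.789. \tag{1}$$

A CM point $z\in\mathbb H$ is a root of a unique polynomial $aX^2+bX+c$ with coprime integer coefficients and $a=a(z)>0$. We call this *the polynomial of $z$*. Its discriminant is $\Gamma$-invariant, and if it equals $\Delta$ then $\operatorname{Im}z=\sqrt D/(2a)$.

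Let $W$ and $W_\alpha$ be the sets of CM points in $\mathcal F$ of discriminants $\Delta$ and $\Delta_\alpha$. One point of $W$ has $a=1$.

Beyond basic complex analysis and Hensel's lemma, we quote only three facts.

* **(A)** The conjugates of $x$ over $\mathbb Q$ are the numbers $j(w)$ with $w\in W$, and likewise for $\alpha$ [4, §13].
* **(B)** The map $j:\mathcal F\to\mathbb C$ is a bijection, and $j'(z)\ne0$ unless $j(z)\in\{0,1728\}$. With $q=e^{2\pi iz}$, the series $J(q)=q\,j(z)=1+744q+\cdots$ has nonnegative coefficients. Also $j(i/2)=j(2i)=66^3$. (See [4, §§11–12]. Nonnegativity is visible from $J=E_4^3\prod_{n\ge1}(1-q^n)^{-24}$.)
* **(C)** The number $\Pi(y)$ of primes up to $y$ satisfies $\Pi(y)<1.26\,y/\log y$ for $y>1$ [9, (3.6)].

## 2. A lower bound for $|j(w)-j(\tau)|$

**Lemma 1.** *Let $w,\tau\in\mathcal F$ be distinct, with $j(w)\ne0,1728$. Then*
$$\log|j(w)-j(\tau)|\ \ge\ 2\pi\operatorname{Im}w-5-\sum_{z\in\Gamma w}\log^+\frac1{13|z-\tau|}.$$

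*Proof.* Put $r=e^{-\pi}$ and $f(q)=J(q)-j(w)q$, so that $f(0)=1$. The zeros of $f$ in $|q|<r$ are simple. They are the numbers $e^{2\pi iz}$ with $z\in\Gamma w$ and $\operatorname{Im}z>1/2$.

There are at most three of them. Indeed, let $y=\operatorname{Im}w$. The bottom row $\pm(c,d)$ of $\gamma\in\Gamma$ determines $\gamma w$ modulo $1$, and $\operatorname{Im}\gamma w>1/2$ means $|cw+d|^2<2y$. This forces $c^2<2/y<4$. So, up to sign, either $(c,d)=(0,1)$, or $c=1$ and $(\operatorname{Re}w+d)^2<2y-y^2\le1$. The latter allows at most two values of $d$.

Write the zeros as $q_k=e^{2\pi iz_k}$, with $z_1\equiv w\pmod 1$ and $|\operatorname{Re}(z_k-\tau)|\le1/2$. On $|q|=r$ we have $|f|\le M:=r(66^3+|j(w)|)$ by (B). Set
$$B(q)=\prod_k\frac{r(q_k-q)}{r^2-\bar q_kq},\qquad u=\log\Bigl|\frac{MB}{f}\Bigr|.$$
Since $|B|=1$ on $|q|=r$, the maximum principle for $f/B$ shows that the harmonic function $u$ is nonnegative on $|q|<r$. By (B), $|J(q_1)|\le1+(|q_1|/r)J(r)=1+66^3|q_1|$. Hence
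$$e^{u(0)}\le M|q_1|/r=66^3|q_1|+|J(q_1)|\le1+2\cdot66^3e^{-\pi\sqrt3}<2500 .$$

Now take $q=e^{2\pi i\tau}$, so that $|q|/r\le e^{-\pi(\sqrt3-1)}<0.101$. Harnack's inequality gives $u(q)-u(0)\le\frac{0.202}{0.899}\log2500<1.8$. Therefore
$$|j(w)-j(\tau)|=\frac{|f(q)|}{|q|}\ge\frac{e^{-1.8}}{|q|}\Bigl|\frac{B(q)}{B(0)}\Bigr|\ge\frac{e^{-1.8}}{|q|}\prod_k\frac{|1-q/q_k|}{1.101}. \tag{2}$$

For $|\operatorname{Re}v|\le1/2$ we have
$$|1-e^{2\pi iv}|\ \ge\ 1-e^{-2\pi|v|}\ \ge\ 0.383\min(1,13|v|). \tag{3}$$
For the first inequality we may assume that $\eta=1-e^{2\pi iv}$ has $|\eta|<1$. Then $2\pi iv$ is the principal value of $\log(1-\eta)$, whose power series gives $2\pi|v|\le-\log(1-|\eta|)$. The second inequality holds because $1-e^{-2\pi s}$ is increasing and concave in $s$, and $1-e^{-2\pi/13}>0.383$.

In (2), rewrite $|1-q/q_1|/|q|$ as $e^{2\pi\operatorname{Im}w}|1-q_1/q|$, and apply (3) to each factor with $v=\pm(z_k-\tau)$. The lemma follows, since $1.8+3\log(1.101/0.383)<5$. ∎

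## 3. Moving losses into the cusp

**Lemma 2.** *Let $Z$ be a set of CM points of discriminant $\Delta$, pairwise incongruent modulo $1$, all with imaginary part greater than $0.789$. Then*
$$\sum_{z\in Z}\log a(z)\ \le\ 10\sum_{w\in W}(\operatorname{Im}w-1)^+ .$$

*Proof.* The left side is the sum of $\log d$ over all pairs $(z,d)$, where $z\in Z$ and $d=p^k>1$ is a prime power exactly dividing $a(z)$.

If $z$ has polynomial $aX^2+bX+c$, then $dz$ is a root of $(a/d)X^2+bX+cd$. This has discriminant $\Delta$, and its coefficients are coprime because $p\nmid a/d$. Since $\operatorname{Im}(dz)>1$, there is a unique integer $t$ with $w=dz+t\in W$. We say that $(z,d)$ *lies over* $w$.

Fix $w\in W$, with polynomial $F$ and leading coefficient $A$, and put $Y=\operatorname{Im}w/0.789$. It suffices to prove
$$\sum_{(z,d)\text{ over }w}\log d\ \le\ (7.89\,Y-10)^+ . \tag{4}$$

For a pair over $w$ we have $d=p^k\le Y$ and $p\nmid A$. The pair is determined by $d$ and the class of $t$ modulo $d$. For every $t$ in that class, the point $(w-t)/d$ is an integer translate of $z$, so its polynomial has leading coefficient $Ad$. That polynomial is therefore
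$$F(dX+t)/d=Ad\,X^2+F'(t)X+F(t)/d . \tag{5}$$
In particular $d\mid F(t)$.

Fix a prime $p\nmid A$. Let $N_k$ be the number of pairs over $w$ with $d=p^k$, and let $R_k$ be the number of roots of $F$ modulo $p^k$. Then $N_k\le R_k$, and
$$R_{2n}\le p^n,\qquad R_{2n+1}\le2p^n. \tag{6}$$
To see (6), suppose $F$ has a root modulo $p^k$. Write $F\equiv A(X-t_0)(X-t_1)\pmod{p^k}$ and $n=\lfloor k/2\rfloor$. If $k$ is even and $t_0\equiv t_1\pmod{p^n}$, every root is congruent to $t_0$ modulo $p^n$, so $R_k\le p^n$. In all other cases every root is congruent to $t_0$ or $t_1$ modulo $p^{n+1}$, so $R_k\le2p^{k-n-1}$. This proves (6).

Thus a prime $p>\sqrt Y$ gives at most $2$ pairs. We claim that a prime $p\le\sqrt Y$ gives at most $2.13\sqrt Y$ pairs. Let $L$ be maximal with $p^L\le Y$, and note that $F'(t)^2=\Delta+4AF(t)$.

*Suppose $p\nmid\Delta$.* Hensel's lemma gives $R_k\le2$, so there are at most $2L\le2.13\cdot2^{L/2}\le2.13\sqrt Y$ pairs.

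*Suppose $p\mid\Delta$.* Then $p\mid F'(t)$ in (5), so coprimality forces $p^{k+1}\nmid F(t)$ for every $t$ in the class. The roots modulo $p^{k+1}$ occupy at least $R_{k+1}/p$ classes modulo $p^k$. Hence $N_k\le R_k-R_{k+1}/p$. Summing and using (6),
$$\sum_{k=1}^LN_k\le2+\Bigl(1-\frac1p\Bigr)\sum_{k=2}^LR_k\le\begin{cases}p^n+2p^{n-1}-1,&L=2n,\\ 3p^n-1,&L=2n+1.\end{cases}$$
Both bounds are less than $(3/\sqrt2)p^{L/2}<2.13\sqrt Y$. This proves the claim.

For $Y\ge4$, fact (C) now bounds the left side of (4) by
$$\bigl(2\Pi(Y)+(2.13\sqrt Y-2)\,\Pi(\sqrt Y)\bigr)\log Y\le2.52\,\bigl(3.13\,Y-2\sqrt Y\bigr)\le7.89\,Y-10 .$$
For $2\le Y<4$ it is at most $2\Pi(Y)\log Y\le2.52\,Y\le7.89\,Y-10$. For $Y<2$ there are no pairs. ∎

## 4. The excess loss

Assume $\Delta\ne\Delta_\alpha$, and define
$$S=\sum_{\tau\in W_\alpha}\ \sum_z\ \log^+\frac1{13\sqrt{a(z)}\,|z-\tau|},$$
where $z$ runs over all CM points of discriminant $\Delta$ in $\mathbb H$.

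**Lemma 3.** *We have*
$$S\le\Bigl(\frac E3\Bigr)^{3/2}\Bigl(1+\frac{D^{1/4}}7\Bigr)\log^+\frac{E\sqrt D}{48}.$$

*Proof.* Put $P=\sqrt{DE}$. Fix $\tau\in W_\alpha$, with polynomial $a'X^2+b'X+c'$. Then $a'\le\sqrt{E/3}$. If $z$ has polynomial $aX^2+bX+c$, expanding $|z-\tau|^2$ gives
$$2aa'|z-\tau|^2=m-P,\qquad\text{where } m=2ac'+2a'c-bb'\in\mathbb Z. \tag{7}$$
Since $z\ne\tau$, we have $m>P$. As $P^2$ is an integer, it follows that $m-P\ge\sqrt{P^2+1}-P\ge1/(3P)$. So the term of $S$ indexed by $(\tau,z)$ equals
$$\frac12\log^+\frac{2a'}{169(m-P)}\ \le\ \frac12\log^+\frac{6a'P}{169}\ \le\ \frac12\log^+\frac{E\sqrt D}{48}.$$

Suppose this term is nonzero. Then $0<m-P<a'$, which leaves at most $a'$ values of $m$. Also $|z-\tau|<1/(13\sqrt a)$. By (1) this gives $\operatorname{Im}z>0.789$, that is, $a<\sqrt D/1.578$. Consequently
$$\Bigl|a-\frac{\sqrt D}{2\operatorname{Im}\tau}\Bigr|=\frac{a\,|\operatorname{Im}\tau-\operatorname{Im}z|}{\operatorname{Im}\tau}<\frac{2\sqrt a}{13\sqrt3}<\frac{D^{1/4}}{14},$$
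which leaves at most $1+D^{1/4}/7$ values of $a$.

Given $a$ and $m$, the point $z$ lies on a fixed horizontal line and, by (7), on a fixed circle. So there are at most two such points. Hence $\tau$ has at most $2a'(1+D^{1/4}/7)$ nonzero terms.

Finally, a given $a'$ occurs for at most $a'$ points $\tau\in W_\alpha$, because $b'\equiv E\pmod2$ and $b'$ lies in a half-open interval of length $2a'$. Thus $\sum_\tau a(\tau)\le\sum_{a'\le\sqrt{E/3}}a'^2\le(E/3)^{3/2}$, and the lemma follows. ∎

## 5. Proof of Theorem 1

If $D\le4$, the hypotheses force $\{x,\alpha\}=\{0,1728\}$, and the claim is clear. So assume $D>4$. Then $x\ne0,1728$ and $\Delta\ne\Delta_\alpha$.

For each $w\in W$, choose $\tau_w\in W_\alpha$ minimizing $|j(w)-j(\tau_w)|$. By (A), each $j(w)$ is the image of $x$ under exactly $[K:\mathbb Q(x)]$ embeddings of $K$ into $\mathbb C$. Therefore
$$\frac{\log\mathcal N}{[K:\mathbb Q(x)]}\ \ge\ \sum_{w\in W}\log|j(w)-j(\tau_w)| .$$

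Apply Lemma 1 to each term. The points that cause a loss form the set
$$Z=\bigcup_{w\in W}\{z\in\Gamma w:\ |z-\tau_w|<1/13\}.$$
They have imaginary part greater than $0.789$ by (1). They are pairwise incongruent modulo $1$, since those in any one orbit lie in a disc of radius $1/13$. Each loss satisfies
$$\log\frac1{13|z-\tau_w|}\le\frac12\log a(z)+\log^+\frac1{13\sqrt{a(z)}\,|z-\tau_w|}.$$
By Lemma 2, the total loss is at most $5\sum_{w}(\operatorname{Im}w-1)^++S$. Hence
$$\frac{\log\mathcal N}{[K:\mathbb Q(x)]}\ \ge\ \sum_{w\in W}\bigl(2\pi\operatorname{Im}w-5\max(1,\operatorname{Im}w)\bigr)-S .$$
Every summand is positive, because $\pi\sqrt3>5$. Keeping only the point with $a(w)=1$, for which $\operatorname{Im}w=\sqrt D/2>1$, we obtain
$$\frac{\log\mathcal N}{[K:\mathbb Q(x)]}\ \ge\ \Bigl(\pi-\frac52\Bigr)\sqrt D-S .$$

Since $\pi-5/2>0.64$, it remains to check that $S\le0.14\sqrt D$. Put $s=D^{1/4}$, and use Lemma 3 with the inequality $\log^+y\le y^\lambda/(e\lambda)$, valid for all $y,\lambda>0$.

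If $E\le4$, we take $\lambda=1$ and $\lambda=1/2$ to get
$$S\le1.54\Bigl(1+\frac s7\Bigr)\log^+\frac{s^2}{12}\le1.54\Bigl(\frac1{12e}+\frac2{7e\sqrt{12}}\Bigr)s^2<0.1\sqrt D .$$

Otherwise $E\ge7$ and $s\ge E^2\ge49$. We take $\lambda=1/10$ to get
$$S\le\frac{s^{3/4}}5\cdot\frac s6\cdot\log\bigl(s^{5/2}\bigr)\le\frac{s^2}{3e}<0.13\sqrt D .$$

This proves Theorem 1, and with it all three parts of Cai's theorem. ∎

## References

1. Yu. Bilu, B. Faye, H. Zhu, *Separating singular moduli and the primitive element problem*, Q. J. Math. 71 (2020); arXiv:1903.07126.
2. Yu. Bilu, P. Habegger, L. Kühne, *No singular modulus is a unit*, Int. Math. Res. Not. (2020); arXiv:1805.07167.
3. Y. Cai, *Bounding the difference of two singular moduli*, Mosc. J. Comb. Number Theory 10 (2021); arXiv:2003.07204.
4. D. A. Cox, *Primes of the form $x^2+ny^2$*, 2nd ed., Wiley, 2013.
5. B. H. Gross, D. B. Zagier, *On singular moduli*, J. Reine Angew. Math. 355 (1985), 191–220.
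6. P. Habegger, *Singular moduli that are algebraic units*, Algebra Number Theory 9 (2015), 1515–1524.
7. R. R. Hall, G. Tenenbaum, *Divisors*, Cambridge University Press, 1988.
8. Y. Li, *Singular units and isogenies between CM elliptic curves*, Compos. Math. 157 (2021); arXiv:1810.13214.
9. J. B. Rosser, L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. 6 (1962), 64–94.
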